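\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\shp}{\mathsf{sp}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Optimal Convergence Rates for Random Graphs from Subcritical Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

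\begin{abstract}
Let $\mC_n$ be the uniform connected graph with $n$ vertices from a subcritical class. Panagiotou, Stufler and Weller proved that $\mC_n/\sqrt n$ converges to a multiple of the Brownian Continuum Random Tree. We determine the speed of this convergence. The two spaces can be coupled with an error $O(\log n/\sqrt n)$ that has exponential tails, in an $L^\infty$ version of the Gromov--Hausdorff--Prokhorov metric. In this metric the rate is optimal for every subcritical class. It is also optimal in the Gromov--Hausdorff metric for outerplanar graphs, series-parallel graphs and every other subcritical class containing all cycles.
\end{abstract}

\maketitle

\section{Introduction}

A finite connected graph, with its shortest path metric and the uniform distribution on its vertices, is a measured metric space. Many random graphs have a continuum limit in this sense. The subject of this paper is how far the graph with $n$ vertices is from that limit.

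The basic example is due to Aldous \cite{A1,A3}: large critical Galton--Watson trees with finite variance converge, after rescaling, to the \emph{Brownian Continuum Random Tree} $\CRT$ (CRT). Panagiotou, Stufler and Weller \cite[Thm.~5.1]{PSW} proved the same for the uniform connected graph $\mC_n$ from any \emph{subcritical class}, such as the outerplanar or the series-parallel graphs. They showed that $\alpha n^{-1/2}\mC_n$ converges to $\CRT$ in the Gromov--Hausdorff sense, for an explicit constant $\alpha$. Stufler \cite[Thm.~6.60]{St1} extended this to general enriched trees, and it was observed in \cite[App.~C]{BBFGP} that the convergence holds in the Gromov--Hausdorff--Prokhorov sense. For related models the moment assumptions have been relaxed, see \cite{KR,St2}. All these statements are qualitative, and we know of no earlier rate of convergence for subcritical classes.

Our main result, Theorem~\ref{te:main}, gives such a rate with no additional hypothesis. Root $\mC_n$ at a uniform vertex to obtain $\mC_n^\bullet$. For every subcritical class there are $C,c>0$ and couplings such that
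\[
\bP\Big(d^\bullet_\infty\big(\alpha n^{-1/2}\mC_n^\bullet,\CRT\big)>\frac{C\log n+x}{\sqrt n}\Big)\le e^{-cx}\qquad\text{for all }n\ge2,\ x\ge0.
\]
The distance $d_\infty^\bullet$ dominates the pointed Gromov--Hausdorff--Prokhorov distance, because it requires \emph{all} of the mass to be moved only a short way. The bound has the form of the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} for random walks. It yields error terms for the limit laws of the height and the diameter, see Corollary~\ref{cor:hd}.

The order $\log n/\sqrt n$ cannot be improved, see Theorem~\ref{te:lower}. For $d_\infty^\bullet$ this holds for every subcritical class. For the pointed Gromov--Hausdorff distance it holds if the class contains all cycles, and also unless the random block of the class satisfies one explicit moment identity. For the remaining classes we do not determine the exact Gromov--Hausdorff rate.

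The proof in \cite{PSW} compares $\mC_n$ with a Galton--Watson tree on the same vertex set. Along a path through $\sqrt n$ blocks, the two suitably normalized metrics differ by a centred sum, which in general has order $n^{1/4}$. Even a perfect approximation of that tree would therefore give only the rate $n^{-1/4}$. We proceed differently. We reveal the graph in stages, recording the length of a path while keeping its blocks hidden. Each stage either adds a branch, as in Aldous's line-breaking construction, or cuts the graph in two. The masses of the two parts do not have exactly the Brownian law, and we use Gaussian isoperimetry to convert this discrepancy into a small change of distances. The dyadic scheme is modelled on \cite{KMT}, and the induction on exponential moments follows an idea of Chatterjee \cite{Ch}.

\subsection*{Outline}
Section~\ref{sec:crt} introduces the distances, Brownian forests and two transport inequalities. Section~\ref{sec:classes} collects what we need about subcritical classes. In Section~\ref{sec:frames} we construct the partially revealed graphs and prove a local limit theorem for them. Section~\ref{sec:main} contains the main result and Section~\ref{sec:lower} the lower bounds. We end with examples.

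\section{Brownian Forests and the CRT}\label{sec:crt}

The letters $C,c$ and the $O$-notation refer to positive constants that depend only on the graph class and may change from line to line. We write $\|\nu\|$ for the total variation norm, and $aY$ for the metric space $Y$ with its distances multiplied by $a$.

\subsection{Distances Between Measured Spaces}
Let $X$ be a finite metric space. An \emph{$X$-space} is a compact metric space with a probability measure and a specified isometric copy of $X$. For $X$-spaces $Y,Y'$ let $D_X(Y,Y')$ be the infimum of all $r$ for which $Y,Y'$ have isometric embeddings into one metric space such that
\begin{itemize}
\item the embeddings agree on $X$,
\item the Hausdorff distance of the images is at most $r$, and
\item the measures have a coupling concentrated on pairs at distance at most $r$.
\end{itemize}
We write $d_\infty^\bullet$ if $X$ is a single root and $d_\infty$ if $X$ is empty. This is a variant of the $L^\infty$ Gromov--Wasserstein distance of \cite{Me}. It is lower semicontinuous on the Polish space of marked measured spaces \cite[Sec.~6]{Mi}, so couplings may be composed and optimal couplings exist. We use three properties.
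\begin{enumerate}[(D1)]
\item $D_X$ satisfies the triangle inequality, and $D_X\le D_{X'}$ if $X\subset X'$.
\item If a correspondence between $Y$ and $Y'$ contains the diagonal of $X$ and carries a coupling of the measures, then $D_X(Y,Y')$ is at most its distortion.
\item Let $X$ be obtained by gluing $X_1$ and $X_2$ at a point. Glue $X_i$-spaces $Y_1,Y_2$ at this point to get $Y$, glue $Y_1',Y_2'$ to get $Y'$, and mix the measures with the same weights in both. Then $D_X(Y,Y')\le\max_iD_{X_i}(Y_i,Y_i')$.
\end{enumerate}
For (D1) and (D3), glue the ambient spaces. For (D2), identify the two copies of $X$ and join every other corresponding pair by an edge whose length is the distortion. This creates no shortcut in $Y$ or $Y'$.

\subsection{Brownian Forests}
Let $\bb$ be a standard three-dimensional Brownian bridge on $[0,1]$ and $e_1$ a unit vector. For $w\ge0$ and $t>0$, the process
\begin{equation}\label{eq:bessel}
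R_s=\big|(s/t)\,w\,e_1+\sqrt t\,\bb_{s/t}\big|,\qquad 0\le s\le t,
\end{equation}
is a three-dimensional Bessel bridge from $0$ to $w$. For $w=0$ it is a Brownian excursion, and it codes $\sqrt t\,\CRT$. For $w>0$ its time reversal is a Brownian motion from $w$ conditioned to first hit $0$ at time $t$. The unconditioned hitting time has density
\[
g(w,t)=w\,(2\pi t^3)^{-1/2}e^{-w^2/2t}.
\]
Put $\underline R_s=\min_{[s,t]}R$ and $h=R-\underline R$. The excursions of $h$, indexed by the value of $\underline R$, form It\^o's Poisson process on $[0,w]$, conditioned on total duration $t$. See \cite{Pi,RY} for these facts.

Let $\nu$ be a measure of total mass $w>0$ on a compact metric space $X$. Attach the real tree coded by each excursion of $h$ to an independent point of $X$ with law $\nu/w$, and equip the result with the image of normalized Lebesgue measure on $[0,t]$. We call this the \emph{Brownian forest} $\bF(X,\nu,t)$. It has the following properties.

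\smallskip\noindent\textbf{(F1) Continuity.} A \emph{tour} is a map $\pi:[0,w]\to X$ that sends Lebesgue measure to $\nu$ and satisfies $d_X(\pi(a),\pi(a'))\le C(1+|a-a'|)$. Given a tour, we may attach the excursion at level $a$ to $\pi(a)$. The times $s<s'$ are then at distance
\[
h_s+h_{s'}-2\min_{[s,s']}h+d_X(\pi(\underline R_s),\pi(\underline R_{s'})),
\]
and $s$ is at distance $h_s+d_X(\pi(\underline R_s),x)$ from $x\in X$. Hence, for finite $X$, (D2) shows that the forests built from two paths $R,R'$ satisfy $D_X\le C(1+\|R-R'\|_\infty)$. This remains true for different endpoints and durations if the tour and time are rescaled linearly.

\smallskip\noindent\textbf{(F2) Splitting.} Let $w=w_1+w_2$ with $w_i>0$. The last visit $\tau$ of $R$ to $w_1$ has density $s\mapsto g(w_1,s)g(w_2,t-s)/g(w,t)$. Given $\tau$, the two parts of the path are independent Bessel bridges. This is the strong Markov property of the reversed path.

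\smallskip\noindent\textbf{(F3) Growing a branch.} Let $x$ have law $\nu/w$ and let $\mE$ be an independent standard exponential variable. Attach at $x$ a segment of length $\frac12(\sqrt{w^2+2t\mE}-w)$, carrying twice its length measure. The forest of duration $t$ over the enlarged space has the law of $\bF(X,\nu,t)$. Indeed, mark a point according to the mass measure. By the Palm formula and Bismut's decomposition \cite[Ch.~XII]{RY}, the path from $X$ to this point starts at a point with law $\nu/w$. Its length $a$ has density proportional to $g(w+2a,t)$, and each of its two sides carries trees at unit rate.

\subsection{Transport Inequalities}
We use Strassen's theorem \cite{Str}: two laws $\mu',\mu$ on a Polish space have a coupling supported on a closed relation if, for every closed set $A$, the points related to $A$ have $\mu$-measure at least $\mu'(A)$.

\begin{lemma}\label{le:hall}
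Let $\nu,\nu'$ be nonzero measures on a finite connected graph, and let $\nu$ give mass at least $a>0$ to all vertices but at most one. Then the normalized measures can be coupled so that the two vertices are at most $2+2\|\nu-\nu'\|/a$ edges apart.
\end{lemma}
\begin{proof}
Rescaling $\nu'$ to the total mass of $\nu$ at most doubles $\|\nu-\nu'\|$. The $j$-neighbourhood of a nonempty set $A$ is either the whole graph or has $\nu$-mass at least $\nu(A)+(j-1)a$. Apply Strassen's theorem.
\end{proof}

The next lemma needs no smoothness of the density. For log-Lipschitz densities, bounds of this type can be found in \cite{KMP}.

\begin{lemma}\label{le:gauss}
Let $\mu$ be a non-atomic centred Gaussian measure on a separable Banach space and $\mu'=F\mu$ a probability measure. Suppose that $|\log F-a|\le\eps Y$ for a constant $a$ and a function $Y\ge0$ with $\int e^{Y^2}d\mu\le2$. Then $\mu$ and $\mu'$ can be coupled so that the two points differ by at most $C\eps$ in the Cameron--Martin norm, where $C$ is absolute.
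\end{lemma}
\begin{proof}
Let $\mu(A)>0$ and $l=\sqrt{\log(2/\mu(A))}$. Jensen's inequality gives $\bE_\mu[Y\mid A]\le l$. Together with $2Y\le r+Y^2/r$ for $r=\eps+l$, it also gives $\bE_\mu[e^{\eps Y}\mid A]\le e^{\eps(\eps+l)}$. Applying these bounds to $A$ and to the whole space, we get
\[
|\log(\mu'(A)/\mu(A))|\le2\eps(\eps+l).
\]
For $x\le0\le r$, the normal distribution function satisfies $\Phi(x-r)\le\Phi(x)e^{-cr(1+|x|+r)}$ and $\log(2/\Phi(x))\le C(1+|x|)^2$. So if $r$ is a large constant times $\eps$, then for all $x\le 0$
\[
\mu(A)=\Phi(x-r)\ \Rightarrow\ \mu'(A)\le\Phi(x),\qquad \mu(A)=\Phi(x)\ \Rightarrow\ \mu'(A)\ge\Phi(x-r).
\]
It follows that $\mu(A)=\Phi(u)$ implies $\mu'(A)\le\Phi(u+2r)$. For $u\le-r$ use the first implication, for $u\ge0$ apply the second to the complement, and otherwise first enlarge $A$ to measure $1/2$. By the Gaussian isoperimetric inequality \cite{Bo}, the $2r$-neighbourhood of $A$ in the Cameron--Martin norm has $\mu$-measure at least $\Phi(u+2r)$. Cameron--Martin balls are compact, so Strassen's theorem applies.
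\end{proof}

\section{Subcritical Graph Classes}\label{sec:classes}

\subsection{Boltzmann Graphs}
We recall some facts from \cite[Secs.~3 and 4]{PSW}. Let $\cC$ be the class of connected labelled graphs all of whose blocks lie in a given nonempty class with exponential generating function $B(z)$ of positive radius of convergence. Let $y$ be the value of the generating function of rooted graphs from $\cC$ at its radius of convergence. The class is \emph{subcritical} if $y$ is smaller than the radius of convergence of $B(z)$. We assume this from now on. It implies $yB''(y)=1$.

A \emph{derived block} $B$ has one unlabelled vertex $*$ and $|B|$ labelled vertices. It is \emph{pointed} if a labelled vertex is chosen as its root, and then $\shp(B)$ is the distance from $*$ to the root. The random pointed block $\mB$ takes the value $B$ with probability $y^{|B|}/|B|!$. We have $1\le\shp(\mB)\le|\mB|$ and $\bP(\shp(\mB)=1)>0$, and $|\mB|$ has a finite exponential moment. Set
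\[
\sigma^2=\bE|\mB|,\qquad\kappa=\bE\,\shp(\mB),\qquad\alpha=\sigma/(2\kappa),
\]
and let $d$ be the greatest common divisor of the values of $|\mB|$.

The \emph{Boltzmann graph} $\mC^\bullet$ is generated recursively. Its root is the $*$-vertex of a Poisson collection of derived blocks with intensities $y^{|B|}/|B|!$, and every other vertex of these blocks is the root of an independent copy of $\mC^\bullet$. Conditioned on having $n$ vertices, it is $\mC_n^\bullet$. The total size $\xi$ of the Poisson collection has mean $1$, variance $\sigma^2$, span $d$ and a finite exponential moment.

Let $S_m$ be a sum of $m$ independent copies of $\xi$, and put $p_m(j)=\bP(S_m=m-j)$. By the Otter--Dwass formula \cite[Sec.~6.1]{Pi}, $j$ independent Boltzmann graphs have $m$ vertices in total with probability $(j/m)p_m(j)$.

Let $\psi(\theta)=\log\bE e^{\theta(\xi-1)}$, and let $\bP_\theta$ denote exponential tilting by $\theta$. For small $|\theta|$, $j\in d\mathbb Z$ and $z=(j-\bE_\theta S_m)/\sqrt{m\psi''(\theta)}$, the local Edgeworth expansion \cite[Ch.~VII]{Pe} gives
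\begin{equation}\label{eq:edge}
d^{-1}\sqrt{2\pi m\psi''(\theta)}\;\bP_\theta(S_m=j)=e^{-z^2/2}+O\big(\min(1,|z|)\,m^{-1/2}+m^{-1}\big).
\end{equation}
This is uniform in $j$ and $\theta$, since the tilted laws form a compact family with the same span and bounded moments.

\subsection{Chains of Blocks}
A \emph{chain} is a finite sequence of pointed blocks in which the root of each block is identified with the $*$-vertex of the next. Its \emph{length} is the sum of the values of $\shp$. In every pointed block we fix a geodesic from $*$ to the root; together these form the geodesic of the chain. Give each chain the product of the probabilities of its blocks as its weight, and let $u_\ell$ be the total weight of the chains of length $\ell$. An \emph{$\ell$-chain} is a chain of length $\ell$ drawn proportionally to its weight.

We use the size-biased decomposition of \cite[Eq.~(4.1)]{PSW} in the following form.

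\smallskip\noindent\textbf{(S)} Weight a graph with a marked vertex by its probability under the law of $\mC^\bullet$. The resulting measure is obtained by giving mass $u_\ell$ to each $\ell\ge0$, taking an $\ell$-chain from the root to the marked vertex, and attaching an independent copy of $\mC^\bullet$ to each of its vertices.

\smallskip
Let $U_\ell(\theta)$ be defined like $u_\ell$, with an extra factor $e^{\theta|B|}$ for each block $B$.

\begin{lemma}\label{le:renewal}
We have $u_\ell\ge c$ and $u_\ell=1/\kappa+O(e^{-c\ell})$. On a complex disc around $0$ that does not depend on $\ell$, the function $\log U_\ell$ is analytic and equals $\ell\Lambda_0(\theta)+O(1)$, where $\Lambda_0$ is analytic and $\Lambda_0(0)=0$.
\end{lemma}
\begin{proof}
We have $\sum_\ell U_\ell(\theta)z^\ell=(1-\bE[z^{\shp(\mB)}e^{\theta|\mB|}])^{-1}$. Since $\bP(\shp(\mB)=1)>0$, for $\theta=0$ the only pole in some disc of radius larger than $1$ is a simple pole at $1$. By Rouch\'e's theorem, for small $\theta$ there is exactly one pole $z(\theta)$ in this disc. Hence $U_\ell(\theta)=a(\theta)z(\theta)^{-\ell}(1+O(e^{-c\ell}))$ with $a$ and $z$ analytic and $a(0)=1/\kappa$. For bounded $\ell$ use $u_\ell>0$ and continuity.
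\end{proof}

\section{A Partially Revealed Random Graph}\label{sec:frames}

\subsection{Frames}
In frames, and in all graphs built from them, each edge has metric length $\alpha$. The length of a link or chain still means its number of edges.

\begin{definition}
A frame $\Gamma$ is a finite rooted tree $X$ together with a family of edge-disjoint paths, called links, that lead away from the root and whose inner vertices have degree two. The root is declared active or inactive, and it is active if $X$ has no edge.
\end{definition}

To \emph{expand} $\Gamma$, replace each link of length $\ell$ by an independent $\ell$-chain, whose geodesic is identified with the link. The vertices of the resulting graph, except for an inactive root, are called \emph{slots}. Their number $W$ is random, but its residue modulo $d$ is not. Attach an independent Boltzmann graph to each slot. These graphs have $m$ vertices in total with probability
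\[
Z(\Gamma,m)=\bE\big[(W/m)\,p_m(W)\big].
\]
If this is positive, we call $(\Gamma,m)$ \emph{admissible} and let $\mG(\Gamma,m)$ be the whole graph conditioned on this event. With the uniform measure on the $m$ vertices, it is an $X$-space. For the frame with one vertex it is $\alpha\mC_m^\bullet$.

\emph{Project} each slot outside $X$ to the root of its block, and each slot in $X$ to itself. Before the conditioning, let $\sigma\nu(x)$ be the expected number of slots projected to $x$. We set
\[
w=\nu(X)=\bE W/\sigma,\qquad K=w^2/m,
\]
and call $w$ the \emph{weight} of $\Gamma$. For the $j$th vertex $x$ of a link of length $\ell$, where $1\le j\le\ell$, Lemma~\ref{le:renewal} gives (with $u_i=0$ for $i<0$)
\begin{equation}\label{eq:nu}
\nu(x)=\frac1\sigma\Big(1+\frac{u_{\ell-j}}{u_\ell}\bE\big[(|\mB|-\shp(\mB))\,u_{j-\shp(\mB)}\big]\Big)=2\alpha+O\big(e^{-cj}+e^{-c(\ell-j)}\big).
\end{equation}
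Thus $1/\sigma\le\nu(x)\le C$ at every vertex except an inactive root. If $(\Gamma,m)$ is admissible, then $|X|\le m+1$ and $w\le Cm$.

We use two operations on frames.

\emph{Cutting.} Take a vertex $x$ that is not an inner vertex of a link. Let $\Gamma_1$ consist of $x$, as an inactive root, and some of the branches starting at its children. Let $\Gamma_2$ be $\Gamma$ with these branches removed. Then $\nu=\nu_1+\nu_2$.

\emph{Revealing.} Condition on the shape and position of one block $B$ in one of the chains, and put $k=|B|$. The parts of that chain before and after $B$ are independent chains of known lengths. Make them links, and replace $B$ by a spanning tree that contains its geodesic. This gives a frame $\Gamma'$ with $X\subset X'$. By \eqref{eq:nu}, $\|\nu-\nu'\|\le Ck$. The conditioned graph differs from $\mG(\Gamma',m)$ only by the deleted edges of $B$, so by (D2) the two are at $D_X$-distance at most $\alpha k$.

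\subsection{A Local Limit Theorem}

\begin{lemma}\label{le:llt}
There is $\eta_0>0$ such that the following holds for every frame.
\begin{enumerate}[(a)]
\item $\operatorname{Var}W\le Cw$, and $Z(\Gamma,m)\le e^{-cK}$ for all $m$.
\item There is a function $\varrho$ on $[w/\eta_0,\infty)$ with $|\varrho(t)|\le Cw^3/t^2$ and $|\varrho'(t)|\le Cw^3/t^3$ such that, for $m\ge w/\eta_0$ with $m\equiv W \bmod d$,
\[
Z(\Gamma,m)=d\,g(w,m)\exp\big(\varrho(m)+O(w/m)\big).
\]
\item For such $m$, the size $k$ of the block of $\mG(\Gamma,m)$ containing a given edge of a link satisfies $\bP(k\ge x)\le Ce^{-cx}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda(\theta)=\log\bE e^{\theta W}$. By Lemma~\ref{le:renewal} it is $O(w)$ on a fixed complex disc. So its first three derivatives are $O(w)$ near $0$, and $\Lambda'(0)=\sigma w$. Tilting both $W$ and $S_m$ gives
\begin{equation}\label{eq:tilt}
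Z(\Gamma,m)=e^{m\psi(\theta)+\Lambda(\theta)}\,\bE_\theta\big[(W/m)\,\bP_\theta(S_m=m-W\mid W)\big].
\end{equation}
The last expectation is at most $1$. For admissible $m$ take $\theta=-cw/m$ with $c$ small. This proves (a).

For $t\ge w/\eta_0$ let $\theta_t$ solve $t\psi'(\theta)+\Lambda'(\theta)=0$, so that $\theta_t=-\frac{w}{\sigma t}(1+O(w/t))$. Put $J(t)=t\psi(\theta_t)+\Lambda(\theta_t)$. Then
\[
J(t)=-\frac{w^2}{2t}+O(w^3/t^2),\qquad J'(t)=\psi(\theta_t)=\frac{w^2}{2t^2}+O(w^3/t^3).
\]
Set $\varrho(t)=J(t)+w^2/2t$ and take $\theta=\theta_m$. With $W_0=W-\bE_\theta W$ we have $m-W-\bE_\theta S_m=-W_0$. By \eqref{eq:edge}, the inner probability in \eqref{eq:tilt} is $d(2\pi m\psi''(\theta))^{-1/2}(1+O((1+W_0^2)/m))$. Moreover $\bE_\theta[WW_0^2]=\Lambda'''(\theta)+\Lambda'(\theta)\Lambda''(\theta)=O(w^2)$. Finally, $\bE_\theta W$ and $\psi''(\theta)$ equal $\sigma w$ and $\sigma^2$ up to factors $1+O(w/m)$. This proves (b).

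The inner probability is also $O(m^{-1/2})$. So the law of the expansion in $\mG(\Gamma,m)$ has density at most $CW/w$ with respect to the tilted law. By the Cauchy--Schwarz inequality it suffices to prove (c) under $\bP_\theta$. On a link of length $\ell$, a block $B$ starts at position $i$ with tilted probability
\[
\bP(\mB=B)\,e^{\theta|B|}\,U_i(\theta)U_{\ell-i-\shp(B)}(\theta)/U_\ell(\theta)\le C\,\bP(\mB=B)\,e^{C|\theta||B|}.
\]
At most $|B|$ positions cover the given edge, and $|\theta|\le C\eta_0$ is small. This proves (c).
\end{proof}

\subsection{The Brownian Counterpart}
Write $\bF(\Gamma,t)=\bF(X,\nu,t)$. The contour walk of $X$ gives a tour: rest at each non-root vertex $x$ for time $\nu(x)/2$ on arriving from its parent and again before returning, and rest once at the root. The walk is closed, so it may be started at any vertex.

\begin{lemma}\label{le:perturb}
Let $\Gamma'$ be a frame and $\tilde\nu$ a nonzero finite measure on a compact metric space $\tilde X$, where $X'$ and $\tilde X$ both contain $X$. Suppose that a measurable map $\phi:\tilde X\to X'$ is the identity on $X$, changes distances by at most $r$, has $r$-dense image, and satisfies $\|\phi_*\tilde\nu-\nu'\|\le r$. Then $\bF(\Gamma',m)$ and $\bF(\tilde X,\tilde\nu,m)$ can be coupled so that $D_X\le C(1+r)$ almost surely.
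\end{lemma}
\begin{proof}
The total masses of $\nu'$ and $\tilde\nu$ differ by at most $r$. By \eqref{eq:bessel} and (F1), we may rescale $\nu'$ to the total mass of $\tilde\nu$ at cost $C(1+r)$. The two forests can then be built from the same trees. By Lemma~\ref{le:hall} we can attach each tree at points $\tilde x\in\tilde X$ and $x'\in X'$ with $d_{X'}(\phi(\tilde x),x')\le C(1+r)$. Match each tree with itself, match all pairs $(\tilde x,x')$ that satisfy this inequality, and apply (D2).
\end{proof}

For small $\gamma>0$ and admissible $(\Gamma,m)$, define
\[
V(\Gamma,m)=\min\ \bE\exp\big(\gamma D_X(\mG(\Gamma,m),\bF(\Gamma,m))\big),
\]
where the minimum is over all couplings. The constants below do not depend on $\gamma$.

\begin{lemma}\label{le:basic}
Let $(\Gamma,m)$ be admissible.
\begin{enumerate}[(a)]
\item $V(\Gamma,m)\le2e^{C\gamma m}$.
\item For real $t>0$, the spaces $\mG(\Gamma,m)$ and $\bF(\Gamma,t)$ can be coupled so that
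\[
\bE e^{\gamma D_X}\le3e^{C\gamma(1+|t-m|)}V(\Gamma,m).
\]
\item If revealing the block of $\mG(\Gamma,m)$ that contains a given edge of a link yields the frame $\Gamma'$ and the block size $k$, then $V(\Gamma,m)\le\bE[e^{C\gamma k}V(\Gamma',m)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D2), $D_X(\mG(\Gamma,m),\bF(\Gamma,t))$ is at most the larger diameter, hence at most $C(m+\sqrt t\|\bb\|_\infty)$. Also $\bE\exp(C\gamma\|\bb\|_\infty^2)\le2$ for small $\gamma$. This gives (a).

For (b), take an optimal coupling for $t=m$ and use the same $\bb$ for duration $t$. If $\|\bb\|_\infty\le\sqrt m$, then by (F1) the forest moves by at most $C(1+|t-m|)$. Otherwise the diameter bound is at most $C(|t-m|+\|\bb\|_\infty^2)$. Add the two contributions and use $V\ge1$.

For (c), given $\Gamma'$, couple $\mG(\Gamma',m)$ optimally with $\bF(\Gamma',m)$. Then apply Lemma~\ref{le:perturb} to the inclusion $X\subset X'$.
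\end{proof}

\section{Strong Approximation by the CRT}\label{sec:main}

From now on $n$ ranges over the sizes of graphs in $\cC$. Our main result is the following.

\begin{theorem}\label{te:main}
Let $\cC$ be a subcritical class of connected graphs. There are $C,c>0$ such that, for every $n\ge2$, the graph $\mC_n^\bullet$ and the CRT can be coupled with
\[
\bP\Big(d_\infty^\bullet\Big(\frac{\sigma}{2\kappa\sqrt n}\,\mC_n^\bullet,\ \CRT\Big)>\frac{C\log n+x}{\sqrt n}\Big)\le e^{-cx}\qquad\text{for all }x\ge0.
\]
The same bound therefore holds for the Gromov--Hausdorff and Gromov--Hausdorff--Prokhorov distances, pointed or not.
\end{theorem}

This sharpens the limit theorems for the height $\He$ and the diameter $\Di$ in \cite[Cor.~5.2]{PSW}.

\begin{corollary}\label{cor:hd}
The distribution functions of $\alpha n^{-1/2}\He(\mC_n^\bullet)$ and $\alpha n^{-1/2}\Di(\mC_n)$ differ from those of $\He(\CRT)$ and $\Di(\CRT)$ by $O(\log n/\sqrt n)$, uniformly. Moreover,
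\[
\bE\He(\mC_n^\bullet)=\frac\kappa\sigma\sqrt{2\pi n}+O(\log n),\qquad\bE\Di(\mC_n)=\frac{4\kappa}{3\sigma}\sqrt{2\pi n}+O(\log n).
\]
\end{corollary}
\begin{proof}
Both parameters are $2$-Lipschitz for $d_\infty^\bullet$. For the CRT they have bounded densities and means $\sqrt{\pi/2}$ and $\frac43\sqrt{\pi/2}$, see \cite{Wa}. Take $x=c^{-1}\log n$ in Theorem~\ref{te:main} for the first claim, and integrate over $x$ for the second.
\end{proof}

We prove the theorem by bounding $V(\Gamma,m)$ for all frames. If $K<1$ we enlarge the frame, and if $K\ge1$ we cut it in two.

\subsection{Growing a Branch}

\begin{lemma}\label{le:grow}
Let $(\Gamma,m)$ be admissible with $K<1$ and $m$ large. There are a random frame $\Gamma''$, with $(\Gamma'',m)$ admissible, and a random variable $r\ge1$ such that
\[
V(\Gamma,m)\le\bE\big[e^{C\gamma r}V(\Gamma'',m)\big],\qquad\bE e^{cr}\le C,\qquad K''\le Cr,\qquad\bP(K''\ge1)\ge1/25.
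\]
\end{lemma}
\begin{proof}
\emph{The starting point.} Mark one of the $m$ vertices of $\mG(\Gamma,m)$ uniformly. By exchangeability, it lies in the Boltzmann graph of a uniform slot. If this slot is a labelled vertex of a block in one of the chains, reveal that block and let $k$ be its size. Otherwise put $k=0$. Let $\Gamma'$ be the resulting frame, and let $\iota$ record the slot and the revealed information.

Let $\lambda$ be the law of $\iota$ when an unconditioned expansion and one of its slots are chosen with probability proportional to the probability of the expansion. Under $\lambda$ the projected slot has law $\nu/w$. Also $\lambda(k\ge x)\le Ce^{-cx}$, since a block $B$ occupies a given position with probability at most $C\,\bP(\mB=B)$.

The true law of $\iota$ has density proportional to $\bE_{\Gamma'}p_m(W)$ with respect to $\lambda$. By \eqref{eq:edge}, Lemma~\ref{le:llt}(a) and Taylor's formula,
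\[
d^{-1}\sqrt{2\pi\sigma^2m}\;\bE_{\Gamma'}p_m(W)=e^{-w'^2/2m}+O(m^{-1/2}+w'/m)=e^{-K/2}+O((1+k)/\sqrt m).
\]
So the density is $1+O((1+k)/\sqrt m)$. Hence $k$ still has an exponential tail, and the law of the projected slot is within $C/\sqrt m\le C/w$ of $\nu/w$ in total variation. By Lemma~\ref{le:hall} we can couple $\iota$ with a point $x$ of law $\nu/w$ that is within distance $C$ of the projected slot.

\emph{The length.} Let $\Gamma_\ell$ be $\Gamma'$ with a new link of length $\ell\ge 0$ attached at the slot. By (S), given $\iota$, the distance $\mL$ in edges from the slot to the marked vertex equals $\ell$ with probability proportional to $u_\ell Z(\Gamma_\ell,m)$. Given also $\mL$, the graph is within $\alpha k$ of $\mG(\Gamma_{\mL},m)$. We take $\Gamma''=\Gamma_{\mL}$.

Put $v_\ell=w'+2\alpha\ell$ and $\eps(v)=v/m+v^3/m^2$. By \eqref{eq:nu}, $\Gamma_\ell$ has weight $v_\ell+O(1)$. Fix small constants $\eta_2\ll\eta_1\ll\eta_0$. By Lemmas~\ref{le:renewal} and~\ref{le:llt}, the probabilities of $\mL$ are proportional to numbers $a_\ell$ with
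\[
a_\ell=\exp\big(O(e^{-c\ell}+1/v_\ell+\eps(v_\ell))\big)\int_{v_\ell}^{v_{\ell+1}}\frac vm\,e^{-v^2/2m}\,dv\qquad\text{if }v_\ell\le\eta_1m,
\]
and the remaining $a_\ell$ sum to $O(e^{-cm})$. We claim that
\begin{equation}\label{eq:length}
-\log\bP(\mL\ge\ell\mid\iota)=\frac{v_\ell^2-v_0^2}{2m}+O(\eps(v_\ell))\qquad\text{if }v_\ell\le\eta_2m.
\end{equation}
To sum over $i\ge\ell$, substitute $v^2=v_\ell^2+2mz$, so that the integrand becomes $e^{-v_\ell^2/2m}e^{-z}dz$. The terms $e^{-ci}+1/v_i$ are bounded and have mean $O(m^{-1/2}+v_\ell/m)$ under $e^{-z}dz$. Also $\eps(v)\le C(\eps(v_\ell)+(1+z^{3/2})/\sqrt m)$, and $z^{3/2}/\sqrt m\le\eta_1z$ in the relevant range. Therefore
\[
\sum_{i\ge\ell}a_i=\exp\big(-v_\ell^2/2m+O(m^{-1/2}+\eps(v_\ell))\big).
\]
This gives \eqref{eq:length} if $v_\ell\ge\sqrt m$. If $v_\ell<\sqrt m$, then $\sum_{i<\ell}a_i=e^{-v_0^2/2m}-e^{-v_\ell^2/2m}+O(v_\ell/m)$. The main term here is at most $v_\ell^2/m$, and dividing by $\sum_ia_i$ gives \eqref{eq:length} again.

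Let $\mE$ be a standard exponential variable independent of $(\iota,x)$. Realize $\mL$ as the largest $\ell$ for which the left side of \eqref{eq:length} is at most $\mE$, and put $v=\sqrt{v_0^2+2m\mE}$. If $v_{\mL+1}\le\eta_2m$, then \eqref{eq:length} gives $|v-v_{\mL}|\le C(1+v_{\mL}^2/m)$, and hence $v_{\mL}\le2v+C$. Otherwise \eqref{eq:length} forces $v\ge\eta_2m/2$, while $v_{\mL}\le Cm$. In both cases
\[
|v-v_{\mL}|\le C(1+v^2/m)\le Cr,\qquad r:=1+k+\mE.
\]

\emph{The comparison.} Form the space $(\tilde X,\tilde\nu)$ of (F3) from $x$ and $\mE$, with $t=m$. Since $|w-w'|\le Ck$, its segment has length $\alpha\mL+O(r)$. Map the point at height $h>0$ on the segment to position $\min(\mL,\lceil h/\alpha\rceil)$ on the new link, and map $X$ to itself. By \eqref{eq:nu}, Lemma~\ref{le:perturb} applies with error $O(r)$. Given $(\iota,x,\mE)$, compose this coupling with an optimal coupling of $\mG(\Gamma'',m)$ and $\bF(\Gamma'',m)$. By (F3) the result is a coupling of $\mG(\Gamma,m)$ and $\bF(\Gamma,m)$, and the first inequality follows.

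Finally, $w''=\sqrt{w^2+2m\mE}+O(r)$ and $w''\le Cm$, so $K''\le Cr$. We have $K''\ge1$ if $2\le\mE\le3$ and $k\le c\sqrt m$. For large $m$ this has probability at least $1/25$.
\end{proof}

\subsection{Cutting a Frame}

\begin{lemma}\label{le:cut}
For every small $\beta>0$ there are $\eta,C'>0$ with the following property. Let $(\Gamma,m)$ be admissible, with $m$ large and $\sqrt m/2\le w\le2\eta m$. Cut $\Gamma$ into $\Gamma_1,\Gamma_2$ with $w_i\in[w/4,3w/4]$. Let $m_1,m_2$ be the sizes of the corresponding parts of $\mG(\Gamma,m)$, and $K_i=w_i^2/m_i$. Then
\begin{align}
V(\Gamma,m)&\le C'\,\bE\big[e^{C'\gamma(K_1+K_2)}\big(V(\Gamma_1,m_1)+V(\Gamma_2,m_2)\big)\big],\label{eq:cut1}\\
\bE e^{2\beta(K_1+K_2-K)}&\le C'e^{\beta K/100}.\label{eq:cut2}
\end{align}
\end{lemma}
\begin{proof}
We choose large constants $C_1$ and $C_2$, then $\eta$, and then take $m$, and hence $w$, large. In Steps 1 to 3, the constants $C,c$ do not depend on these choices. Put $\delta(t)=w^3/t^2$. Since $m\le4w^2$, we have $w/t\le4\delta(t)$ and $1/w\le16\delta(t)$ for $t\le m$.

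\smallskip\noindent\emph{Step 1: the Brownian split.}
Let $P$ be the law of the Bessel bridge $R$ from $0$ to $w$ of duration $m$. Let $\tau$ be its last visit to $w_1$, and $p$ the density of $\tau$ given in (F2). Define
\[
\zeta(t)=\frac{w_1(m-t)-w_2t}{\sqrt{mt(m-t)}},\qquad\text{so that}\qquad\zeta(t)^2=\frac{w_1^2}t+\frac{w_2^2}{m-t}-K.
\]
Then $\zeta(t)\le w/\sqrt t$, and $\zeta$ vanishes at $t_*=mw_1/w\in[m/4,3m/4]$. Moreover,
\begin{equation}\label{eq:zeta}
-\zeta'(t)=\frac{\sqrt m\,(w_1(m-t)+w_2t)}{2(t(m-t))^{3/2}}\ge\frac{w}{8t^{3/2}}.
\end{equation}
Changing variables, the density of $\zeta(\tau)$ is the standard normal density times the factor $2w_1w_2m/(w(w_1(m-\tau)+w_2\tau))$, which lies in $[1/2,3/2]$. So for $T\le m/8$, conditionally on $\tau\le T$, the variable $Y_T=\zeta(\tau)-\zeta(T)\ge0$ satisfies $P(Y_T>x\mid\tau\le T)\le3e^{-x^2/2}$. By \eqref{eq:zeta},
\begin{equation}\label{eq:Y}
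Y_T\ge\frac w4\big(\tau^{-1/2}-T^{-1/2}\big)\ge\frac{w\,(T-\tau)}{8T^{3/2}}.
\end{equation}

\smallskip\noindent\emph{Step 2: the discrete split.}
The law of $m_1$ is $q(m_1)=Z(\Gamma_1,m_1)Z(\Gamma_2,m-m_1)/Z(\Gamma,m)$. Add to $m_1$ an independent uniform variable on $[-d/2,d/2]$, and call the sum $t'$. On $I=[C_1w,m-C_1w]$, write the density of $t'$ as $fp$. Lemma~\ref{le:llt}(b) gives
\[
\log f(t)=\varrho_1(t)+\varrho_2(m-t)-\varrho(m)+O\big(w/t+w/(m-t)\big),
\]
where the last term also absorbs the rounding. Hence, for $C_1w\le t\le u\le7m/8$ with $u\le7t$,
\begin{equation}\label{eq:f}
|\log f(t)|\le C\delta(t),\qquad|\log f(t)-\log f(u)|\le C\Big(\delta(u)\frac{u-t}u+\frac wu\Big).
\end{equation}
If $m_1\le2C_1w$, then $K_1\ge w/(32C_1)$, whereas $K\le2\eta w$ and $Z(\Gamma,m)\ge ce^{-K}/m$. So for small $\eta$, Lemma~\ref{le:llt}(a) gives
\begin{equation}\label{eq:far}
q(m_1)\le e^{-cK_1}\qquad\text{if }m_1\le2C_1w.
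\end{equation}
The same statements hold with the two parts exchanged.

We can now prove \eqref{eq:cut2}. On $I$ we have $|\log f|\le C(K+\zeta^2)/C_1$ and $\zeta(m_1)^2=\zeta(t')^2+O(1)$. By Step 1, the event $t'\in I$ contributes at most $Ce^{\beta K/100}$ to \eqref{eq:cut2}, if $\beta\le1/8$ and $C_1$ is large. If $t'<C_1w$, then $K_2\le2K\le K_1$. So by \eqref{eq:far} this event contributes at most $1$ for small $\beta$. The other end is symmetric.

\smallskip\noindent\emph{Step 3: averages of $f$.}
Let $\bar f(T)=\bP(t'\le T)/P(\tau\le T)$. We claim that, with a constant $C'$,
\begin{equation}\label{eq:fbar}
|\log\bar f(T)|\le C'\delta(T)\qquad\text{for }C_2w\le T\le m/8.
\end{equation}
By \eqref{eq:far} and Step 1, both $\bP(t'\le C_1w)$ and $P(\tau\le C_1w)$ are at most $e^{-cw/C_1}$, while $P(\tau\le T)\ge e^{-w/C_2}$. For large $C_2$, the range below $C_1w$ therefore has relative weight exponentially small in $w$, which is less than $\delta(T)$.

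On $C_1w\le\tau\le T$, the first inequality of \eqref{eq:Y} gives $\delta(\tau)\le C(\delta(T)+Y_T^4/w)$. There we also have $Y_T^2\le w/C_1$. So the conditional mean of $e^{CY_T^4/w}$ over this range is $1+O(1/w)$. By \eqref{eq:f} this gives the upper bound in \eqref{eq:fbar}, and Jensen's inequality gives the lower bound.

From now on constants may depend on $C_1$ and $C_2$. Let $T_j=2^{-j}m/8$, and choose $J\ge0$ with $C_2w\le T_J<2C_2w$. Define $t''$ as follows. If $t'\le T_J$, draw it from $p$ conditioned on $(0,T_J]$. If $t'\ge m-T_J$, draw it from $p$ conditioned on $[m-T_J,m)$. Otherwise put $t''=t'$. Then
\begin{equation}\label{eq:round}
1+K+|t''-m_1|+\frac{w^2}{\max(t'',T_J)}+\frac{w^2}{\max(m-t'',T_J)}\le C(K_1+K_2).
\end{equation}
Let $Q$ be the law of the path obtained by concatenating independent Bessel bridges with increments $w_1,w_2$ and durations $t'',m-t''$. By (F2), its density with respect to $P$ is a function of $\tau$. It equals $f(\tau)$ on $T_J<\tau<m-T_J$ and $\bar f(T_J)$ on $\tau\le T_J$.

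\smallskip\noindent\emph{Step 4: from $Q$ to $P$.}
Use the tour that runs through $X_1$ and then $X_2$, starting and ending each part at the cut vertex. We show that the forests built from $Q$ and from $P$ can be coupled so that, with $\tau$ taken from the $Q$-path,
\begin{equation}\label{eq:QP}
D_X\le C\Big(1+K+\frac{w^2}{\max(\tau,T_J)}+\frac{w^2}{\max(m-\tau,T_J)}\Big).
\end{equation}

First fix $T\le m/8$ and describe $P$ conditioned on $\tau\le T$, that is, on $R$ staying above $w_1$ after time $T$. The variable $u=R_T-w_1>0$ has density proportional to $g(w_1+u,T)\,p^+_{m-T}(u,w_2)$. Here
\[
p_s^+(u,v)=(2\pi s)^{-1/2}e^{-(u-v)^2/2s}\big(1-e^{-2uv/s}\big)
\]
is the transition density of Brownian motion killed at $0$, and it is log-concave in $u$. The density of $u$ is thus $e^{-u^2/2T}$ times a log-concave function. By Caffarelli's contraction theorem \cite{Ca}, $u$ is a $\sqrt T$-Lipschitz function of a standard normal variable $N$. Given $u$, the path on $[0,T]$ is given by \eqref{eq:bessel} with endpoint $w_1+u$. So it is a function of the Gaussian pair $(N,\bb)$, and this function is $2\sqrt T$-Lipschitz from the Cameron--Martin norm to the uniform norm.

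After time $T$, the process $R-w_1$ is a Bessel bridge from $u$ to $w_2$, conditionally independent of the past. It is a diffusion whose drift $\partial_x\log p^+_{m-s}(x,w_2)$ decreases in $x$. Two such bridges driven by the same Brownian motion therefore never move further apart. Since $\tau$ is determined by $(N,\bb)$, Lemma~\ref{le:gauss} and Step 1 give the following statement.

\smallskip
$(*)$ \emph{If a law has density $F(\tau)$ with respect to $P(\,\cdot\mid\tau\le T)$, and $|\log F-a|\le\eps(1+Y_T)$ for a constant $a$, then the two laws can be coupled within uniform distance $C\eps\sqrt T$.}
\smallskip

For $0\le j\le J$, obtain $Q_j$ from $Q$ by replacing its density on $\{\tau\le T_j\}$ with the constant $\bar f(T_j)$. Then $Q_J=Q$. For $j<J$ and $T=T_j$, the laws $Q_{j+1}$ and $Q_j$ agree outside $\{\tau\le T\}$. On this event, the density $F$ of one with respect to the other satisfies, by \eqref{eq:f}, \eqref{eq:fbar} and \eqref{eq:Y},
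\[
|\log F-a|\le C\Big(\delta(T)\frac{T-\tau}T+\frac wT\Big)\le\frac{Cw^2}{T^{3/2}}(1+Y_T),\qquad a=\log\frac{f(T)}{\bar f(T)}.
\]
By $(*)$ we can pass from $Q_{j+1}$ to $Q_j$ by leaving paths with $\tau>T_j$ fixed and moving the others by at most $Cw^2/T_j$, within $\{\tau\le T_j\}$. Compose these couplings for $j=J-1,\dots,0$. A path is moved only in the steps with $T_j\ge\tau$, where $\tau$ is its initial value. So it moves by at most $Cw^2/\max(\tau,T_J)$ in total, and (F1) bounds the effect on the forest.

Treat the event $\{\tau\ge7m/8\}$ in the same way, after exchanging the two parts of both the path and the tour. The exchange does not alter the forest. We arrive at a law with density $\hat f(\tau)$ with respect to $P$, where $\hat f=f$ on $(m/8,7m/8)$ and $\hat f$ is constant on each of the two remaining intervals. By \eqref{eq:f}, \eqref{eq:fbar} and \eqref{eq:zeta},
\[
|\log\hat f(\tau)-\log f(t_*)|\le C\Big(\delta(m)\frac{|\tau-t_*|}m+\frac wm\Big)\le\frac{Cw^2}{m^{3/2}}(1+|\zeta(\tau)|).
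\]
Apply Lemma~\ref{le:gauss} to the bridge $\bb$ in \eqref{eq:bessel}. It couples this law with $P$ within uniform distance $Cw^2/m=CK$. This proves \eqref{eq:QP}.

\smallskip\noindent\emph{Step 5: gluing.}
Given $(m_1,t'')$, the two parts of the graph are independent copies of $\mG(\Gamma_1,m_1)$ and $\mG(\Gamma_2,m_2)$. Couple them independently with $\bF(\Gamma_1,t'')$ and $\bF(\Gamma_2,m-t'')$ by Lemma~\ref{le:basic}(b), and call the errors $D_1,D_2$. The glued forest is the one built from $Q$.

The two parts carry masses $m_1/m$ and $m_2/m$ in the graph, but $t''/m$ and $1-t''/m$ in the forest. By Lemma~\ref{le:hall}, reweighting the graph costs at most $C(1+|t''-m_1|)$. Combining this with (D3), \eqref{eq:QP} and \eqref{eq:round}, we obtain a coupling of $\mG(\Gamma,m)$ and $\bF(\Gamma,m)$ with
\[
D_X\le\max(D_1,D_2)+C(K_1+K_2).
\]
The last term is a function of $m_1$ alone. Conditioning on $(m_1,t'')$ and using $e^{\gamma\max(D_1,D_2)}\le e^{\gamma D_1}+e^{\gamma D_2}$ gives \eqref{eq:cut1}.
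\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{te:main}]
We choose, in this order, small $\beta$, small $\eta$, large $A$, large $m_0$ and small $\gamma$. Put
\[
\Psi(\Gamma,m)=\begin{cases}100\,m^A&\text{if }K<1,\\ m^Ae^{\beta K}&\text{if }K\ge1.\end{cases}
\]
Let $M$ be the maximum of $V/\Psi$ over all admissible pairs with $m\le n$. There are finitely many such pairs, so $M<\infty$. We show that each pair satisfies $V/\Psi\le\max(3,0.99M)$, which implies $M\le3$.

\emph{Case 1: $m\le m_0$ or $w>\eta m$.} In the second case $K>\eta^2m$. So in both cases Lemma~\ref{le:basic}(a) gives $V\le3\Psi$ for small $\gamma$.

\emph{Case 2: $m>m_0$ and $K<1$.} For small $\beta$ and $\gamma$, Lemma~\ref{le:grow} gives
\[
V(\Gamma,m)\le Mm^A\big(100\,\bE[e^{C\gamma r};K''<1]+\bE e^{C(\beta+\gamma)r}\big)\le Mm^A(97+2)=0.99M\Psi.
\]

\emph{Case 3: $m>m_0$ and $\sqrt m\le w\le\eta m$.} We first consider any frame and cut to which Lemma~\ref{le:cut} applies, and write $\zeta^2=K_1+K_2-K$. Since each $K_i$ is at least $K/16$, we have $K_i\le\frac{15}{16}K+\zeta^2$. Since $K\ge1/4$, we also have $m_i/m\ge1/(16(1+4\zeta^2))$ for both $i$. Therefore
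\[
(m_i/m)^A\le\exp\Big(-\frac{A}{16(1+4\zeta^2)}\Big)\le\eps_A\,e^{\beta\zeta^2/2},
\]
where $\eps_A\to0$ as $A\to\infty$. Insert $V(\Gamma_i,m_i)\le100Mm_i^Ae^{\beta K_i}$ into \eqref{eq:cut1}, take $C'\gamma\le\beta/100$, and use \eqref{eq:cut2}. This gives
\begin{equation}\label{eq:contract}
V(\Gamma,m)\le C''\eps_A\,M\,m^Ae^{0.96\beta K},
\end{equation}
where $C''$ does not depend on $A$, $m_0$ or $\gamma$.

Now return to the given frame. Let $x$ be a vertex furthest from the root among those whose strict descendants have $\nu$-mass at least $w/3$. Each branch starting at a child of $x$ has mass at most $w/3+C$. So some of these branches have total mass in $[w/3,2w/3+C]$. If $x$ is not an inner vertex of a link, we cut there, and \eqref{eq:contract} finishes this case for large $A$.

Otherwise, reveal the block containing the edge from $x$ to its parent. This gives a frame $\Gamma'$ that can be cut at $x$, and the weights of the two parts change by $O(k)$. If $k\le\eta w$, then for small $\eta$ the bound \eqref{eq:contract} applies to $\Gamma'$, and $0.96K'\le K$. If $k>\eta w$, we use $V(\Gamma',m)\le100Mm^Ae^{\beta K'}$ and $K'\le K+Ck$, which holds because $w,w'\le Cm$. By Lemmas~\ref{le:basic}(c) and~\ref{le:llt}(c),
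\[
V(\Gamma,m)\le M\Psi\big(CC''\eps_A+100\,\bE[e^{C(\beta+\gamma)k};k>\eta w]\big)\le M\Psi/2
\]
for small $\beta$ and large $A$ and $m_0$.

Thus $V\le3\Psi$. Take the frame with one vertex, for which $w=1/\sigma$ and $\mG(\Gamma,n)=\alpha\mC_n^\bullet$. In \eqref{eq:bessel} we have $\|h-\sqrt n\,|\bb_{\cdot/n}|\|_\infty\le2w$. So by (D2), $\bF(\Gamma,n)$ is within a constant $d_\infty^\bullet$-distance of $\sqrt n\,\CRT$. We conclude that
\[
\bE\exp\big(\gamma\,d_\infty^\bullet(\alpha\mC_n^\bullet,\sqrt n\,\CRT)\big)\le Cn^A,
\]
and Markov's inequality completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that the logarithm is needed. Part (a) is an argument of Erd\H os--R\'enyi type \cite{ER}. Part (c) rests on a logarithmic term in the recursion for the height, a phenomenon familiar from the study of random trees \cite{FO}.

\begin{theorem}\label{te:lower}
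Let $\cC$ be a subcritical class. There is $c>0$ such that the following holds.
\begin{enumerate}[(a)]
\item With probability tending to one, $d_\infty(\alpha n^{-1/2}G,\CRT)\ge c\log n/\sqrt n$ for all connected graphs $G$ with $n$ vertices.
\item If $\cC$ contains all cycles, then with probability tending to one, $\alpha n^{-1/2}\mC_n$ is at Gromov--Hausdorff distance at least $c\log n/\sqrt n$ from every compact real tree.
\item There are no couplings with $\bE\,d^\bullet_{\mathrm{GH}}(\alpha n^{-1/2}\mC_n^\bullet,\CRT)=o(\log n/\sqrt n)$, provided that
\begin{equation}\label{eq:generic}
3\,\bE\big[(\sigma^2\shp(\mB)/\kappa-|\mB|)^2\big]\ne\bE|\mB|^2.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $r=c\log n$. Consider a time interval of length $r/(2\alpha)$. The value of a Brownian motion at its midpoint exceeds the values at both ends by $4r$ with probability at least $e^{-Cr}$, which is at least $n^{-1/2}$ for small $c$. So with high probability $[n/4,3n/4]$ contains such an interval. The same holds for the excursion of duration $n$, because the increments of the normalized excursion on $[1/4,3/4]$ have a law that is absolutely continuous with respect to that of Brownian increments.

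The midpoint codes a point $x$ of $\sqrt n\,\CRT$ whose ball of radius $3r$ has mass at most $r/(2\alpha n)$. Suppose that $d_\infty(\alpha G,\sqrt n\,\CRT)<r$. Then some vertex lies within $r$ of $x$, and its ball of radius $r$ in $\alpha G$ has at least $r/\alpha$ vertices. All their mass must be moved into the ball of radius $3r$ around $x$, which is impossible.

(b) By the cycle lemma, the blocks of $\mC_n$ are distributed as those of $n$ independent Poisson collections conditioned on $S_n=n-1$. This event has probability at least $cn^{-1/2}$. Without the conditioning, the number of blocks that are $j$-cycles is Poisson with mean $ny^{j-1}/2$. For $j=\lfloor c\log n\rfloor$ and small $c$, this mean exceeds $\sqrt n$. So such a block occurs in $\mC_n$ with high probability. It is isometrically embedded, and four almost equally spaced vertices on it violate the four-point condition of real trees by $j/2-O(1)$.

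(c) Write $\mathsf k=|\mB|$, $\mathsf s=\shp(\mB)$, $a=\sigma^2/(2\kappa)$ and
\[
\Delta=a^2\bE\mathsf s^2-a\,\bE[\mathsf{ks}]+\tfrac16\bE\mathsf k^2=\tfrac1{12}\big(3\,\bE[(2a\mathsf s-\mathsf k)^2]-\bE\mathsf k^2\big).
\]
Thus \eqref{eq:generic} says that $\Delta\neq0$. For integers $j$ let $F(j)=-\log\bP(\He(\mC^\bullet)\le j)$, which is infinite for $j<0$. For $j\ge0$ the recursive description of $\mC^\bullet$ gives
\[
F(j)=\sum_B\frac{y^{|B|}}{|B|!}\Big(1-\exp\Big(-\sum_{x\in B,\,x\neq*}F(j-d_B(*,x))\Big)\Big),
\]
where $B$ ranges over derived blocks. The right side is increasing in $F$. Blocks with $|B|>\sqrt j$ contribute $O(e^{-c\sqrt j})$. Insert $F_b(j)=1/(aj+b\log j)$ into the remaining terms. By Taylor's formula the result is
\[
F_b-\kappa F_b'+\tfrac12\bE[\mathsf s^2]F_b''-\tfrac12\sigma^2F_b^2+\bE[\mathsf{ks}]F_bF_b'+\tfrac16\bE[\mathsf k^2]F_b^3+o(j^{-3})=F_b+(\kappa ab+\Delta+o(1))F_b^3.
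\]
Put $b_*=-\Delta/(\kappa a)$. For $j\ge j_0(b)$, the function $F_b$ is thus a subsolution if $b>b_*$ and a supersolution if $b<b_*$. In the first case, induction gives $F(j-j_0)\ge F_b(j)$ for all $j\ge j_0/2$. In the second case choose $j_1$ with $F(j+j_1)\le F_b(j)$ on $[j_0/2,j_0]$, which is possible because $F\to0$. Induction extends this to all larger $j$. Hence $1/F(j)=aj+(b_*+o(1))\log j$. With $\phi(x)=\min(1,\max(0,x-1))$ it follows that
\begin{equation}\label{eq:height}
\bE\,\phi(\He(\mC^\bullet)/j)=\frac{\log2}{aj}-\Big(\frac{b_*}{2a^2}+o(1)\Big)\frac{\log j}{j^2}.
\end{equation}

Now suppose that couplings as in (c) exist. The left side of \eqref{eq:height} is the sum over $n$ of $\bP(|\mC^\bullet|=n)\,\bE\phi(\He(\mC_n^\bullet)/j)$. By \eqref{eq:edge}, $\bP(|\mC^\bullet|=n)=d(2\pi\sigma^2)^{-1/2}n^{-3/2}(1+O(1/n))$ for $n\equiv1\bmod d$. Replace each expectation by $\chi(n/j^2)$, where $\chi(u)=\bE\phi(\sqrt u\,\He(\CRT)/\alpha)$.

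For fixed $\eps>0$, the terms with $n\ge\eps j^2$ change by $o(j^{-2}\log j)$ in total, by assumption. For $n<\eps j^2$ we use Theorem~\ref{te:main}, the Gaussian tail of $\He(\CRT)$ and the Cauchy--Schwarz inequality. They show that the $n$th expectation changes by at most $Cj^{-1}\log j\,(e^{-cj^2/n}+e^{-cj})$. These terms therefore change by at most $C(e^{-c/\eps}+o(1))j^{-2}\log j$ in total. As $\eps$ is arbitrary, the whole sum changes by $o(j^{-2}\log j)$.

The function $\chi$ is increasing and at most $Ce^{-c/u}$, so $u^{-3/2}\chi(u)$ is integrable and of bounded variation. Comparing the new sum with an integral shows that it equals a constant times $1/j$, up to $O(j^{-3})$. By \eqref{eq:height} this forces $b_*=0$, contradicting \eqref{eq:generic}.
\end{proof}

\section{The Rate for Specific Classes}

The classes of cacti, outerplanar graphs and series-parallel graphs are subcritical and contain all cycles. For each of them, Theorems~\ref{te:main} and~\ref{te:lower}(b) show that the best coupling with the CRT has error of exact order $\log n/\sqrt n$ in the Gromov--Hausdorff metric, and hence also in the two stronger metrics.

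For trees, and for graphs with no cycle of length four or more, we have $\shp(\mB)=1$ and $|\mB|\in\{1,2\}$. The left side of \eqref{eq:generic} is then $3\operatorname{Var}|\mB|\le3/4$, and the right side is at least $1$. So the rate cannot be improved for these classes either.

We leave open the exact Gromov--Hausdorff rate for classes that satisfy neither \eqref{eq:generic} nor the hypothesis of Theorem~\ref{te:lower}(b). For them Theorem~\ref{te:main} still holds, and it is still optimal for $d_\infty^\bullet$.

\begin{thebibliography}{99}
\bibitem{A1} D.~Aldous. The continuum random tree I. \emph{Ann. Probab.} 19 (1991), 1--28.
\bibitem{A3} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.
\bibitem{BBFGP} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin and A.~Pierrot. Scaling limit of graph classes through split decomposition. arXiv:2207.12253.
\bibitem{Bo} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.
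\bibitem{Ca} L.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000), 547--563.
\bibitem{Ch} S.~Chatterjee. A new approach to strong embeddings. \emph{Probab. Theory Related Fields} 152 (2012), 231--264.
\bibitem{ER} P.~Erd\H os and A.~R\'enyi. On a new law of large numbers. \emph{J. Analyse Math.} 23 (1970), 103--111.
\bibitem{FO} P.~Flajolet and A.~Odlyzko. The average height of binary trees and other simple trees. \emph{J. Comput. System Sci.} 25 (1982), 171--213.
\bibitem{KMP} K.~Khudiakova, J.~Maas and F.~Pedrotti. $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model. arXiv:2402.04151.
\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
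\bibitem{KR} I.~Kortchemski and L.~Richier. The boundary of random planar maps via looptrees. arXiv:1802.00647.
\bibitem{Me} F.~M\'emoli. Gromov--Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.} 11 (2011), 417--487.
\bibitem{Mi} G.~Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.
\bibitem{PSW} K.~Panagiotou, B.~Stufler and K.~Weller. Scaling limits of random graphs from subcritical classes. \emph{Ann. Probab.} 44 (2016), 3291--3334. Numbering as in arXiv:1411.1865.
\bibitem{Pe} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Pi} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.
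\bibitem{Str} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965), 423--439.
\bibitem{St1} B.~Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.} 17 (2020), 318--477.
\bibitem{St2} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063.
\bibitem{Wa} M.~Wang. Height and diameter of Brownian tree. \emph{Electron. Commun. Probab.} 20 (2015), no.~88.
\end{thebibliography}

\end{document}
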